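\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Fin}{\mathcal{Q}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\Rf}{\mathfrak{R}}
\newcommand{\sform}{\mathfrak{s}}
\newcommand{\tform}{\mathfrak{t}}
\newcommand{\SE}{S_{\mathrm{EE}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{The strong quantum null energy condition in two-dimensional\\
quantum field theories without conformal symmetry}
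\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the strong form of the quantum null energy condition,
$2\pi\langle T_{vv}\rangle\ge \SE''+\frac6c(\SE')^2$, for wedge regions in general
quantum field theories on two-dimensional Minkowski space. The theory may be massive and
self-interacting. We assume the Bisognano--Wichmann property and a local stress-energy
tensor whose two-point function has a finite ultraviolet central charge $c$. Conformal
symmetry, energy bounds and short-distance conditions on higher correlation functions are
not required. The inequality holds in all states of finite null energy and finite relative
entropy, and the coefficient $6/c$ is optimal in each such theory. As a consequence, we
obtain a sharp bound on the flux of entanglement entropy in terms of the total null energy.
\end{abstract}

\section{Introduction}\label{sec:intro}

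The null energy condition is the hypothesis behind the focusing of light rays in General
Relativity. Quantum fields violate it, as they violate every pointwise energy condition
\cite{EGJ}. What takes its place is the \emph{quantum null energy condition} (QNEC)
\cite{BFLW}, which bounds the null energy density by the second derivative of an
entanglement entropy. In two dimensions, with $v$ an affine parameter on a light ray and
$\SE(v)$ the entropy of the wedge whose tip lies at $v$, it reads
\begin{equation}\label{eq:qnec}
  2\pi\langle T_{vv}\rangle\ \ge\ \SE''.
\end{equation}
This inequality is by now well understood. After derivations for free fields \cite{BFKLW}
and for interacting theories \cite{BFKW}, it was proved in an operator algebraic setting by
Ceyhan and Faulkner \cite{CF}, as convexity of the relative entropy with respect to the
vacuum. See \cite{HL,Faulkner} for other proofs, and \cite{HLM} for an extension to
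spacelike directions.

In two dimensions, however, one expects more. For a conformal field theory with central
charge $c$, Wall \cite{Wall} observed that \eqref{eq:qnec}, applied in all conformal
frames, yields the \emph{strong QNEC},
\begin{equation}\label{eq:strong}
  2\pi\langle T_{vv}\rangle\ \ge\ \SE''+\frac6c\,(\SE')^2 .
\end{equation}
The quadratic term assigns an energy cost to any flow of entropy, even a steady one. It
enters the proof of quantum Bousso bounds in dilaton gravity \cite{ST,FrRo}, and Fliss and
Rolph \cite{FlRo} showed that it leads to the energy inequality of Fewster and Hollands
\cite{FH}.

Does \eqref{eq:strong} survive when conformal symmetry is broken, with $c$ taken to be the
ultraviolet central charge? For free fields the mass drops out on a light ray, so that one
is back in the conformal case; cf.~\cite{BFKLW}. Koeller and Leichenauer \cite{KL} derived
the inequality for relevant deformations of holographic theories. The general case has
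remained open, as pointed out in \cite[Sec.~2.1]{FlRo}. The algebraic proofs of
\eqref{eq:qnec} do not involve the stress-energy tensor, and so cannot detect $c$. Wall's
argument, on the other hand, needs unitaries which implement diffeomorphisms of the light
ray, and a massive theory does not come with these.

In this article, we prove \eqref{eq:strong} in a model-independent setting
(Theorem~\ref{thm:main}). The number $c$ is defined as the total mass of the
K\"all\'en--Lehmann measure of $T_{vv}$, and $c<\infty$ is our only assumption about short
distances. Like Wall, we apply \eqref{eq:qnec} to a deformed state. But we deform the state
only in a small interval, by an operator that translates everything to the right of this
interval and leaves everything to its left unchanged. As the interval shrinks, the cost of
this operation can be computed from the two-point function alone.

We proceed as follows. After fixing the algebraic setting (Sec.~\ref{sec:setting}), we list
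our assumptions on the stress-energy tensor and restrict it to the light ray
(Sec.~\ref{sec:stress}). The partial translations are constructed in
Sec.~\ref{sec:partial}. They are contractions rather than unitaries, and in
Sec.~\ref{sec:entropy} we estimate the effect of a contraction on the relative entropy.
This leads to the strong QNEC for a dense set of states (Sec.~\ref{sec:dense}), and then
for states of finite energy (Sec.~\ref{sec:finite}). In Sec.~\ref{sec:sharp} we derive a
bound on the entropy flux and show that the constant cannot be improved.
Sec.~\ref{sec:conclusions} contains some concluding remarks.

\section{Wedge algebras and relative entropy}\label{sec:setting}

We use null coordinates $v=x^0+x^1$, $u=x^0-x^1$. Let $O\mapsto\A(O)$ be a local net of von
Neumann algebras, indexed by double cones, on a separable Hilbert space $\Hi$. We take it to
be covariant under a positive energy representation of the connected Poincar\'e group, with
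a unique translation invariant vector state $\omega=\ip{\Omega}{\,\cdot\,\Omega}$. The
translations in $v$ are denoted by $U(a)=e^{iaP}$, those in $u$ by $\bar U(\,\cdot\,)$, and
the boosts $(u,v)\mapsto(e^{-t}u,e^tv)$ by $D(t)=e^{itB}$. We set
$\alpha_a=\operatorname{Ad}U(a)$ and $\beta_t=\operatorname{Ad}D(t)$. The vectors of finite
null energy form the space $\Fin=\dom P^{1/2}$, which carries the graph norm, and we write
$\langle P\rangle_\psi=\|P^{1/2}\psi\|^2$. Test functions are always real, smooth and of
compact support.

Let $\Rf(a)$ be the $*$-algebra of operators that are norm-smooth under the Poincar\'e group
and localized in a double cone with closure in the right wedge $\{v>a,\ u<0\}$. Define
$\Lf(a)$ in the same way for the left wedge $\{v<a,\ u>0\}$, and set $\M(a)=\Rf(a)''$. We
assume the \emph{Bisognano--Wichmann property} \cite{BW}: the vector $\Omega$ is cyclic and
separating for $\M(0)$, its modular operator is $e^{-2\pi B}$, and $\M(0)'=\Lf(0)''$.

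We note two consequences. First, $\Lf(a)\Omega$ is dense and invariant under $U(r)$ for
$r\le0$. Hence it is a core for $P$, and it is dense in $\Fin$. Second, $B$ has absolutely
continuous spectrum on $\Omega^\perp$, since the boosts translate the logarithms of the two
null momenta. As $\beta_t(Y)X\Omega=XD(t)Y\Omega$ for $X\in\M(0)$ and $Y\in\M(0)'$, this
gives
\begin{equation}\label{eq:mixing}
  \beta_t(Y)\to\omega(Y)1\quad\text{weakly as }t\to\infty,\qquad Y\in\M(0)'.
\end{equation}

Next we recall some facts about relative entropy; see \cite{OP}. Let $\N$ be a von Neumann
algebra with cyclic and separating vector $\Omega$. For a normal positive functional
$\varphi$ on $\N$, the relative modular operator $\Delta_\varphi$ is determined by
$\|\Delta_\varphi^{1/2}X\Omega\|^2=\varphi(XX^*)$ on the core $\N\Omega$. For
$\eta\in\dom\Delta_\varphi^{1/2}$, the spectral theorem gives
\begin{align}
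 \sform_\varphi(\eta)&:=\ip{\eta}{\Delta_\varphi\log\Delta_\varphi\,\eta}
   =\int_0^\infty\Big(\frac{\|\Delta_\varphi^{1/2}\eta\|^2}{1+\lambda}
     -I_{\varphi,\lambda}(\eta)\Big)d\lambda,\label{eq:sform}\\
 I_{\varphi,\lambda}(\eta)&:=\ip{\eta}{\Delta_\varphi(\Delta_\varphi+\lambda)^{-1}\eta}
   =\inf_{\eta'}\Big(\|\eta-\eta'\|^2+\lambda^{-1}\|\Delta_\varphi^{1/2}\eta'\|^2\Big).
   \label{eq:variational}
\end{align}
The infimum may be taken over $\dom\Delta_\varphi^{1/2}$ or over $\N\Omega$. The relative
entropy is $S(\varphi\|\omega)=\sform_\varphi(\Omega)$; for $\eta=\Omega$, the above is a
version of Kosaki's formula \cite{Kosaki}.

If $\varphi$ is a state with $C^{-1}\omega\le\varphi\le C\omega$, then
$\log\Delta_\varphi=\log\Delta_\omega+h$ with some $h=h^*\in\N$, $\|h\|\le\log C$
\cite{Araki}. In this case $S(\varphi_1\|\omega)=S(\varphi_1\|\varphi)+\varphi_1(h)$ for
every normal positive $\varphi_1$. For $\varphi_1\le\varphi$, one has
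$\varphi_1(1)-1\le S(\varphi_1\|\varphi)\le0$, and therefore
\begin{equation}\label{eq:deficit}
 \big|S(\varphi_1\|\omega)-S(\varphi\|\omega)\big|\le(1+\log C)\big(1-\varphi_1(1)\big).
\end{equation}

For a vector $\psi$, we denote by $S_\psi(a)$ and $\bar S_\psi(a)$ the relative entropy of
$\ip{\psi}{\,\cdot\,\psi}$ with respect to $\omega$ on $\M(a)$ and on $\M(a)'$,
respectively. The first function is nonincreasing and the second is nondecreasing. We will
use the following results of Ceyhan and Faulkner. Parts (a) and (b) are Lemmas~3 and~1 in
\cite{CF}, and part (c) is their version of the QNEC \eqref{eq:qnec}.

\begin{theorem}[\cite{CF}]\label{thm:CF}
Let $\psi\in\Fin$ be a unit vector with $S_\psi(a)<\infty$.
\begin{enumerate}
\item[(a)] There is $\hat\psi\in\Fin$ which induces the same state on $\M(a)$ and has
$\bar S_{\hat\psi}(a)<\infty$.
\item[(b)] If also $\bar S_\psi(a)<\infty$, then $S_\psi$ and $\bar S_\psi$ are finite on
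$\R$, and for $x<y$,
\begin{equation}\label{eq:sumrule}
 \big(S_\psi(x)-S_\psi(y)\big)+\big(\bar S_\psi(y)-\bar S_\psi(x)\big)
 =2\pi(y-x)\langle P\rangle_\psi .
\end{equation}
\item[(c)] $S_\psi$ is convex on $[a,\infty)$.
\end{enumerate}
\end{theorem}

Rescaling $\psi$ changes $S_\psi$ only by a positive factor and an additive constant, so (c)
also holds for vectors that are not normalized.

\section{The stress-energy tensor on a light ray}\label{sec:stress}

We now specify what we mean by a stress-energy tensor. Our conditions are of the kind used
in \cite{Verch}, but we require neither a mass gap nor energy bounds. Fields are smeared
with respect to $du\,dv$.

\begin{enumerate}
\item[(T1)] $T_{\mu\nu}$ is a hermitean, symmetric, covariant tensor field in the sense of
Wightman, defined on a dense invariant domain $\Dom\ni\Omega$, with vanishing vacuum
expectation value.

\item[(T2)] It is conserved:
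$\partial_uT_{vv}+\partial_vT_{uv}=0=\partial_uT_{uv}+\partial_vT_{uu}$.
\end{enumerate}

Any test function $G$ with $\int G=0$ can be written as $G=\partial_vF_1-\partial_uF_2$ with
test functions $F_1,F_2$. By (T2), the operator
\begin{equation}
 q(G):=T_{vv}(F_1)+T_{uv}(F_2)
\end{equation}
depends only on $G$. If $G=G_0-G_1$ with $\int G_0=\int G_1=1$, it measures the null
momentum between the supports of $G_0$ and $G_1$. The usual local charge, namely the density
$T_{vv}+T_{uv}$ integrated over a spatial interval and averaged in time, is of this form.

\begin{enumerate}
\item[(T3)] If $G$ is supported in a double cone $O$, then the closure of $q(G)$ is
affiliated with $\A(O)$. We do not assume that it is selfadjoint.

\item[(T4)] The charges generate the translations locally. That is, let $X\in\A(O)$ be
smooth, and let $G=G_0-G_1$ as above, with $G_0$ supported in the left and $G_1$ in the
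right spacelike complement of $O$. Then
\begin{equation}\label{eq:generator}
 \ip{q(G)\Phi}{X\Psi}-\ip{\Phi}{Xq(G)\Psi}=\ip{\Phi}{[P,X]\Psi},\qquad\Phi,\Psi\in\Dom .
\end{equation}
\end{enumerate}

By (T2), the components of $T_{vv}(F)\Omega$ and $T_{uv}(F)\Omega$ in $\ker P$ are invariant
under all translations, so they vanish. Covariance then yields the K\"all\'en--Lehmann
representation
\begin{equation}\label{eq:KL}
 \|T_{vv}(F)\Omega\|^2=\frac1{48\pi^2}\int_{[0,\infty)}d\varrho(\mu)\int_0^\infty dp\;p^3\,
 \Big|\hat F\Big(p,\frac{\mu^2}{4p}\Big)\Big|^2
\end{equation}
with a positive measure $\varrho$, where $\hat F(p,\bar p)=\int F\,e^{i(pv+\bar pu)}du\,dv$.
Our last assumption is the following.

\begin{enumerate}
\item[(T5)] The number $c:=\varrho([0,\infty))$ is finite and nonzero.
\end{enumerate}

This is the spectral definition of the ultraviolet central charge \cite{Zam,CFL}. In a
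conformal theory, $\varrho$ is concentrated at $\mu=0$, and $c$ is the Virasoro central
charge. For the free scalar field one has $c=1$ at any mass. Conditions (T1)--(T5) are
assumed from now on. They allow us to apply the half-line integrals of $T_{vv}$ on the light
ray $u=0$ to the vacuum. The vector $\xi(k)$ below stands for
$\int da\,k(a)\int_a^\infty dv\,T_{vv}(v)\Omega$.

\begin{proposition}\label{prop:xi}
There is a linear map $k\mapsto\xi(k)$ from test functions on $\R$ to $\Omega^\perp$ such
that
\begin{gather}
 \ip{\xi(k_1)}{\xi(k_2)}=\frac c{48\pi^2}\int_0^\infty p\,\overline{\hat k_1(p)}\,
 \hat k_2(p)\,dp,\label{eq:xinorm}\\
 U(a)\xi(k)=\xi\big(k(\,\cdot-a)\big),\qquad D(t)\xi(k)=\xi\big(k(e^{-t}\,\cdot\,)\big),
 \label{eq:xicov}\\
 \int g(u)\,\bar U(u)\xi(f')\,du=T_{vv}(F)\Omega\quad\text{for }F(u,v)=g(u)f(v).
 \label{eq:xiT}
\end{gather}
If $\supp k\subset(a,b)$, then for all $X\in\Rf(b)$ and $Y\in\M(a)'$,
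\begin{equation}\label{eq:ward}
 \ip{\xi(k)}{XY\Omega}-\ip{\Omega}{XY\xi(k)}=\Big(\int k\Big)\ip{\Omega}{[P,X]Y\Omega}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:KL}, the vector $\tau(G):=iP^{-1}T_{vv}(G)\Omega$ exists for every test
function $G$. If $\int G=0$, then $\tau(G)=q(G)\Omega$. Indeed, both vectors are orthogonal
to $\ker P$, and $-iPq(G)\Omega=q(\partial_vG)\Omega=T_{vv}(G)\Omega$.

Let $G_n(u,v)=g_n(u)k(v)$, where $g_n\ge0$ has integral $1$ and support shrinking to
$\{0\}$. Since $c<\infty$, dominated convergence in \eqref{eq:KL} shows that $\tau(G_n)$
converges in norm, independently of the choice of $g_n$. We call the limit $\xi(k)$. Then
\eqref{eq:xinorm}--\eqref{eq:xiT} follow from \eqref{eq:KL} and covariance.

By linearity and weak continuity, it suffices to prove \eqref{eq:ward} for $\int k=1$ and
$Y\in\Lf(a)$. For large $n$, the support of $G_n$ lies spacelike to the right of $Y$ and to
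the left of $X$. Let $G_{n,r}$ be $G_n$ shifted to the right by a large spatial distance
$r$, and put $q=q(G_n-G_{n,r})$. By (T3), the closure of $q$ maps $Y\Omega$ to $Yq\Omega$.
Relation \eqref{eq:generator} extends to $\Psi$ in the domain of this closure, so
\[
 \ip{q\Omega}{XY\Omega}-\ip{\Omega}{XYq\Omega}=\ip{\Omega}{[P,X]Y\Omega},\qquad
 q\Omega=\tau(G_n)-\tau(G_{n,r}).
\]
By the cluster property, $\tau(G_{n,r})\to0$ weakly as $r\to\infty$. Letting $n\to\infty$
afterwards, we obtain \eqref{eq:ward}.
\end{proof}

The coefficient $6/c$ in \eqref{eq:strong} will come from the following minimization.

\begin{lemma}\label{lem:min}
The infimum of $\ip{\xi(k)}{B\xi(k)}$ over all test functions with $\supp k\subset(0,1)$ and
$\int k=1$ equals $c/24\pi$.
\end{lemma}

\begin{proof}
From \eqref{eq:xicov} and \eqref{eq:xinorm} we have
\begin{equation}\label{eq:Bxi}
 iB\xi(k)=\xi(-vk'),\qquad\im\ip{\xi(k_1)}{\xi(k_2)}=\frac c{48\pi}\int k_1k_2' .
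\end{equation}
Hence $\ip{\xi(k)}{B\xi(k)}=\frac c{48\pi}\int vk'(v)^2dv$. Since $\int vk'=-1$ and
$\int_0^1v\,dv=\frac12$, the Cauchy--Schwarz inequality gives $\int vk'^2\ge2$, and equality
holds for $k(v)=2(1-v)$ on $(0,1)$. We cut this function off near $0$, setting it to zero
below $\epsilon^2$ and multiplying it by $\log(v/\epsilon^2)/\log(1/\epsilon)$ on
$[\epsilon^2,\epsilon]$. This changes the integral by $O(1/|\log\epsilon|)$. Approximating
by test functions in $H^1_0(0,1)$ and normalizing, we see that the infimum of $\int vk'^2$
is $2$.
\end{proof}

\section{Partial translations}\label{sec:partial}

According to \eqref{eq:ward}, the vector $\xi(k)$ defines a symmetric operator $Q$ which
acts like $P$ on the right of $\supp k$ and trivially on the left. We would like to
exponentiate $Q$, but we do not know whether it is essentially selfadjoint. We therefore use
the method of vanishing viscosity. It yields contractions with all the properties of
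$e^{isQ}$ that we need.

\begin{lemma}\label{lem:R}
Let $\supp k\subset(a,b)$, $\int k=1$ and $\xi=\xi(k)$. There is a strongly continuous family
of contractions $R_s\in\M(a)$, $s\in\R$, such that
\begin{gather}
 R_sX=\alpha_s(X)R_s\quad\text{for }X\in\M(b+|s|),\label{eq:Rint}\\
 R_s\Omega=\Omega+i\int_0^sR_t\,\xi\,dt,\qquad R_0=1,\label{eq:Rode}\\
 \ip{\Omega}{wR_s\Omega}=\ip{\Omega}{w(\Omega+is\xi)}-\tfrac12s^2\ip{\xi}{w\xi}+o(s^2)
 \quad\text{as }s\to0.\label{eq:Rsecond}
\end{gather}
The last relation holds uniformly for $w$ in bounded subsets of $\M(a)'$.
\end{lemma}

\begin{proof}
For $X\in\Rf(b)$ and $Y\in\Lf(a)$, set $Q\,XY\Omega:=XY\xi+[P,X]Y\Omega$. Applying
\eqref{eq:ward} to $X_1^*X_2$ and $Y_1^*Y_2$, one finds
\[
 \ip{X_1Y_1\Omega}{QX_2Y_2\Omega}=\ip{QX_1Y_1\Omega}{X_2Y_2\Omega}.
\]
These vectors span a dense space, so $Q$ extends linearly to a well-defined symmetric
operator. We denote its closure by $Q$ as well. The operators $XY$ leave $\dom Q$ invariant,
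and $[Q,XY]=[P,X]Y$ there.

For $\nu>0$, the form $\nu\ip{Q\Phi}{Q\Psi}-i\ip{\Phi}{Q\Psi}$ on $\dom Q$ is closed,
sectorial and accretive. It generates a holomorphic semigroup $R^\nu_s$, which is
contractive for $s\ge0$ \cite[Chs.~VI, IX]{Kato}. We set $R^\nu_{-s}:=(R^\nu_s)^*$; this is
the semigroup obtained from $-Q$. Differentiating $\|R^\nu_{\pm s}\Psi\|^2$ gives
\begin{equation}\label{eq:dissip}
 \nu\int_0^\infty\|QR^\nu_{\pm s}\Psi\|^2ds\le\tfrac12\|\Psi\|^2,\qquad\Psi\in\Hi.
\end{equation}
For $\Psi\in\dom Q$, $\Phi\in\Hi$ and $t>0$, we have
\[
 \tfrac d{dt}\ip{\Phi}{R^\nu_t\Psi}=i\ip{\Phi}{R^\nu_tQ\Psi}-\nu\ip{QR^\nu_{-t}\Phi}{Q\Psi},
\]
and for $t<0$ the last term changes sign. With \eqref{eq:dissip}, it follows that
\[
 \Big\|R^\nu_s\Psi-R^\nu_{s'}\Psi-i\int_{s'}^sR^\nu_tQ\Psi\,dt\Big\|
 \le\sqrt{\nu|s-s'|}\;\|Q\Psi\| .
\]
Thus each matrix element of $R^\nu_s$ is equicontinuous in $s$ for $\nu\le1$. By the
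Arzel\`a--Ascoli theorem, $R^\nu_s$ converges weakly along some sequence $\nu\to0$, locally
uniformly in $s$. The limits are contractions with $R_{-s}=R_s^*$ and
$R_s\Psi=\Psi+i\int_0^sR_tQ\Psi\,dt$ for $\Psi\in\dom Q$. This gives strong continuity and
\eqref{eq:Rode}.

Now let $s>0$, $X\in\Rf(b)$, $Y\in\Lf(a)$ and $\Phi,\Psi\in\Hi$. For $0<t<s$, put
$\Phi_t=R^\nu_{t-s}\Phi$, $\Psi_t=R^\nu_t\Psi$ and $Z_t=[P,\alpha_t(X)]Y$. Note that
$Z_t=[Q,\alpha_t(X)Y]$. In the following derivative, the terms without $\nu$ therefore
cancel:
\[
 \tfrac d{dt}\ip{\Phi_t}{\alpha_t(X)Y\Psi_t}
 =\nu\ip{Q\Phi_t}{Z_t\Psi_t}+\nu\ip{\Phi_t}{Z_tQ\Psi_t}.
\]
By \eqref{eq:dissip}, the integral of the right-hand side over $(0,s)$ is $O(\sqrt\nu)$. In
the limit we get $R_sXY=\alpha_s(X)YR_s$. Taking $X=1$ shows that $R_s\in\M(a)$. Taking
$Y=1$ gives \eqref{eq:Rint} for $s>0$, even for all $X\in\M(b)$. The case $s<0$ follows by
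taking adjoints.

Finally, $w\in\M(a)'$ commutes with each $R_t$. Using \eqref{eq:Rode} twice, we obtain
\[
 \ip{\Omega}{wR_s\Omega}=\ip{\Omega}{w\Omega}+i\int_0^s\ip{R_{-t}\Omega}{w\xi}dt
 =\ip{\Omega}{w(\Omega+is\xi)}-\int_0^sdt\int_0^tdr\,\ip{R_{-r}\xi}{w\xi}.
\]
Strong continuity now yields \eqref{eq:Rsecond}.
\end{proof}

The vectors $R_s\Omega$ might have infinite energy. We remedy this by averaging over small
translations and boosts, adjusting $s$ so that \eqref{eq:Rint} remains exact.

\begin{proposition}\label{prop:A}
Let $\epsilon>0$. There are a test function $k$ with $\int k=1$ and, for small $|s|$,
contractions $A_s\in\M(0)$ with the following properties.
\begin{enumerate}
\item[(a)] $[P,A_s]$ is bounded, and $XA_s=A_s\,\alpha_{-s}(X)$ for all $X\in\M(1)$.
\item[(b)] $A_s\Omega=\Omega+is\,\xi(k)+o(s)$ in the graph norm of $B$.
\item[(c)] If $w_s\in\M(0)'$ is bounded and tends weakly to $0$ as $s\to0$, then
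\[
 \ip{\Omega}{w_sA_s\Omega}=\ip{\Omega}{w_s(\Omega+is\,\xi(k))}+o(s^2).
\]
\item[(d)] $1-\|A_s\Omega\|^2\le\epsilon s^2$ and
$\ip{\xi(k)}{B\xi(k)}\le c/24\pi+\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $k_0$ within $\epsilon/2$ of the infimum in Lemma~\ref{lem:min}, with
$\supp k_0\subset(a,b)$ and $0<a<b<1$. Let $R_s$ be the operators of Lemma~\ref{lem:R} for
$k_0$. Let $g\ge0$ be a test function with integral $1$ and support close to $0$, and set
\begin{equation}
 A_s:=\iint g(r)g(t)\,\beta_t\alpha_r\big(R_{se^{-t}}\big)\,dr\,dt,\qquad
 \xi_{r,t}:=e^{-t}D(t)U(r)\xi(k_0).
\end{equation}
By \eqref{eq:xicov}, we have $\iint g(r)g(t)\,\xi_{r,t}\,dr\,dt=\xi(k)$ for a test function
$k$ with $\int k=1$. As $\supp g$ shrinks, $k$ tends to $k_0$.

The integrand of $A_s$ lies in $\M(0)$. Since
$\beta_t\alpha_{se^{-t}}=\alpha_s\beta_t$, it intertwines $X$ with $\alpha_s(X)$ for all
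$X\in\M(e^t(b+r)+|s|)$. The average over $r$ makes $[P,A_s]$ bounded. This proves (a).

By \eqref{eq:Rode}, the function $\rho(s)=R_s\Omega$ is continuously differentiable, with
$\rho'(0)=i\xi(k_0)$. This gives the expansion (b) in the norm of $\Hi$. Shifting the
integration variable $t$, we see that $A_s\Omega\in\dom B$ and
\begin{align*}
 iBA_s\Omega&=\iint g(r)\,D(t)U(r)\big(g(t)\,se^{-t}\rho'(se^{-t})-g'(t)\,\rho(se^{-t})\big)
 \,dr\,dt\\
 &=is\iint g(r)\big(g(t)-g'(t)\big)\,\xi_{r,t}\,dr\,dt+o(s).
\end{align*}
The last integral equals $iB\xi(k)$, by the same shift of variables. This proves (b).

Averaging \eqref{eq:Rsecond} gives, uniformly for bounded $w\in\M(0)'$,
\[
 \ip{\Omega}{wA_s\Omega}=\ip{\Omega}{w(\Omega+is\,\xi(k))}
 -\frac{s^2}2\iint g(r)g(t)\ip{\xi_{r,t}}{w\,\xi_{r,t}}\,dr\,dt+o(s^2),
\]
and (c) follows by dominated convergence. With $w=1$, we find
\[
 1-\|A_s\Omega\|^2=2\re\ip{\Omega}{(1-A_s)\Omega}-\|(1-A_s)\Omega\|^2
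 =s^2\iint g(r)g(t)\,\|\xi_{r,t}-\xi(k)\|^2\,dr\,dt+o(s^2).
\]
Thus both parts of (d) hold if $\supp g$ is small enough.
\end{proof}

\section{An entropy estimate}\label{sec:entropy}

A unitary in a wedge algebra changes the relative entropy of the wedge by the modular energy
which it injects. We need a version of this statement for contractions. General continuity
bounds would give an error of order $p\log(1/p)$, where $p$ is the probability that is lost,
and this is too large for our purposes. For sufficiently regular states, the logarithm can
be avoided.

In this section, $\N$ is any von Neumann algebra with a cyclic and separating unit vector
$\Omega$. We write $\Delta=e^{-K}$ and $J$ for the modular objects, and
$\sigma_t=\operatorname{Ad}\Delta^{it}$.

\begin{proposition}\label{prop:entropy}
Let $z\in\N'$ be positive and invertible with $\omega(z)=1$, and suppose that
$t\mapsto\sigma_t(z)$ is smooth in norm. Let $\varphi=\ip{\Omega}{z\,\cdot\,\Omega}$ on
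$\N$. Then, for every contraction $A\in\N$ with $A\Omega\in\dom K$,
\begin{equation}\label{eq:entropy}
 S\big(\varphi(A^*\cdot A)\,\|\,\omega\big)\le S(\varphi\|\omega)
 +\re\ip{A\Omega}{zKA\Omega}+C_z\big(1-\|A\Omega\|^2\big).
\end{equation}
The constant $C_z$ does not depend on $A$, and it can be taken the same for all
$\sigma_t(z)$.
\end{proposition}

We split the proof into two lemmas, both under the hypotheses of the proposition. Since
$\varphi$ is comparable to $\omega$, we have $\log\Delta_\varphi=\log\Delta+h$ with
$h\in\N$, and $S(\varphi\|\omega)=\varphi(h)$.

\begin{lemma}\label{lem:identity}
If $X\in\N$ and $X\Omega\in\dom K$, then
$\sform_\varphi(X^*\Omega)=\re\varphi(X^*Xh)+\re\ip{X\Omega}{zKX\Omega}$.
\end{lemma}

\begin{proof}
For $Z\in\N$, we have
$\ip{\Delta_\varphi^{1/2}X^*\Omega}{\Delta_\varphi^{1/2}Z^*\Omega}=\ip{Z\Omega}{zX\Omega}$.
In particular, the antilinear map $Z\Omega\mapsto\Delta_\varphi^{1/2}Z^*\Omega$ is bounded.
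The cocycle $u_t=\Delta_\varphi^{it}\Delta^{-it}$ lies in $\N$ and has strong derivative
$ih$ at $t=0$. Now $\Delta_\varphi^{it}X^*\Omega=Z_t^*\Omega$ with $Z_t=\sigma_t(X)u_t^*$,
and $Z_t\Omega$ has derivative $-i(Xh\Omega+KX\Omega)$ at $t=0$. Hence
$\Delta_\varphi^{1/2}X^*\Omega$ lies in the domain of $\log\Delta_\varphi$, and
\[
 \sform_\varphi(X^*\Omega)=-i\tfrac d{dt}\ip{Z_t\Omega}{zX\Omega}\big|_{t=0}
 =\ip{Xh\Omega+KX\Omega}{zX\Omega}.
\]
Taking the real part gives the claim.
\end{proof}

\begin{lemma}\label{lem:lower}
There is a constant $C_z$, the same for all $\sigma_t(z)$, such that
$\re\varphi(X^*Xh)\ge-C_z\|X\Omega\|^2$ for all $X\in\N$.
\end{lemma}

\begin{proof}
Both sides are strongly continuous in $X$. After smearing $X$ with the modular group, we may
therefore assume that $\chi:=X\Omega$ has compact spectral support with respect to $K$.

For $\eta'\in\dom\Delta^{1/2}$, one has
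$\|\Delta_\varphi^{1/2}\eta'\|=\|z^{1/2}J\Delta^{1/2}\eta'\|$. In \eqref{eq:variational}, we
take $\eta=X^*\Omega$ and insert $\eta'=\lambda(\Delta+\lambda)^{-1}\eta$. Then
$J\Delta^{1/2}\eta'=m_\lambda\chi$ with $m_\lambda=\lambda(e^K+\lambda)^{-1}$, and
$\int_0^\infty\|\eta-\eta'\|^2d\lambda=\|\chi\|^2$. Thus \eqref{eq:sform} gives
\[
 \sform_\varphi(X^*\Omega)\ge\int_0^\infty\Big(\frac{\ip{\chi}{z\chi}}{1+\lambda}
 -\frac{\ip{\chi}{m_\lambda z\,m_\lambda\chi}}{\lambda}\Big)d\lambda-\|\chi\|^2 .
\]
We use $2mzm=m^2z+zm^2-[m,[m,z]]$ and
$\int_0^\infty\big((1+\lambda)^{-1}-\lambda^{-1}m_\lambda^2\big)d\lambda=K+1$. Together with
Lemma~\ref{lem:identity} and $z\ge0$, this yields
\begin{equation}\label{eq:doublecomm}
 \re\varphi(X^*Xh)\ge-\|\chi\|^2
 +\frac12\int_0^\infty\ip{\chi}{[m_\lambda,[m_\lambda,z]]\chi}\frac{d\lambda}\lambda .
\end{equation}

It remains to bound the integral. Let $\Pi_j$ be the spectral projection of $K$ for
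$[j,j+1)$, $j\in\mathbb Z$. Fix a Schwartz function $f$ whose Fourier transform equals $1$ on
$[-1,1]$. Then $\Pi_jz\Pi_l=\int f(t)e^{i(j-l)t}\,\Pi_j\sigma_t(z)\Pi_l\,dt$, and integration
by parts gives
\[
 \|\Pi_jz\Pi_l\|\le C'(1+|j-l|)^{-3}.
\]
Here $C'$ depends only on the norms of $\sigma_t(z)$ and of its first three derivatives,
which are independent of $t$. Let $d_{jl}(\lambda)\le1$ be the oscillation of the function
$x\mapsto\lambda/(e^x+\lambda)$ on the smallest interval containing $[j,j+1]$ and $[l,l+1]$.
One computes $\int_0^\infty d_{jl}(\lambda)\,d\lambda/\lambda=1+|j-l|$. Subtracting a
suitable constant from $m_\lambda$, we see that
\[
 \big\|\Pi_j[m_\lambda,[m_\lambda,z]]\Pi_l\big\|\le d_{jl}(\lambda)^2\,\|\Pi_jz\Pi_l\| .
\]
Hence the modulus of the integral in \eqref{eq:doublecomm} is at most
\[
 C'\sum_{j,l}(1+|j-l|)^{-2}\|\Pi_j\chi\|\,\|\Pi_l\chi\|\le3C'\|\chi\|^2.\qedhere
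\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $\tilde\varphi=\varphi(A^*\cdot A)$. For $Z\in\N$, we have
\[
 \|\Delta_{\tilde\varphi}^{1/2}Z\Omega\|=\|\Delta_\varphi^{1/2}A^*Z\Omega\|,\qquad
 \|\Omega-Z\Omega\|\ge\|A^*\Omega-A^*Z\Omega\| .
\]
So $I_{\tilde\varphi,\lambda}(\Omega)\ge I_{\varphi,\lambda}(A^*\Omega)$ by
\eqref{eq:variational}, and $S(\tilde\varphi\|\omega)\le\sform_\varphi(A^*\Omega)$ by
\eqref{eq:sform}. (This is an instance of the operator Jensen inequality \cite{HP}.) We
evaluate the right-hand side with Lemma~\ref{lem:identity}. Lemma~\ref{lem:lower} with
$X=(1-A^*A)^{1/2}$ gives $\re\varphi(A^*Ah)\le\varphi(h)+C_z(1-\|A\Omega\|^2)$, and
\eqref{eq:entropy} follows.
\end{proof}

\section{The strong QNEC for a dense set of states}\label{sec:dense}

The entanglement entropy of a wedge is infinite, but its derivative has a standard meaning.
Formally, the relative entropy is
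$S(a)=2\pi\int_a^\infty(v-a)\langle T_{vv}\rangle\,dv-\SE(a)+\mathrm{const}$;
cf.~\cite{CF,HL}. With $E(a)=\int_a^\infty\langle T_{vv}\rangle\,dv$, one therefore defines
\begin{equation}\label{eq:SEdef}
 \SE':=-S'-2\pi E .
\end{equation}
Then $S''=2\pi\langle T_{vv}\rangle-\SE''$, and \eqref{eq:strong} becomes
$S''\ge\frac6c(\SE')^2$. It is convenient to write this in linear form:
\begin{equation}\label{eq:linear}
 \int f\,\Big(S''+2\kappa\,(S'+2\pi E)+\frac c6\,\kappa^2\Big)dv\ \ge\ 0
 \qquad\text{for all test functions }f\ge0\text{ and }\kappa.
\end{equation}
This makes sense for any real distributions $S'$ and $E$ on an interval, and it is preserved
when these converge. Rescaling $\kappa$ and taking the discriminant, we see that it says
$(\int f\kappa\,\SE')^2\le\frac c6\int fS''\int f\kappa^2$. Hence \eqref{eq:linear} holds if,
and only if, $\SE'$ is locally square integrable and $S''\ge\frac6c(\SE')^2$.

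\begin{proposition}\label{prop:dense}
Let $z\in\Lf(a)$ be positive with $\omega(z)=1$. Let $S(v)$ be the relative entropy of
$\varphi=\ip{\Omega}{z\,\cdot\,\Omega}$ on $\M(v)$, and define $E$ by
$\int kE=\ip{z\Omega}{\xi(k)}$. Then \eqref{eq:linear} holds on $(a,\infty)$.
\end{proposition}

The idea is to insert a partial translation by $\kappa\delta^2$ into an interval of length
$\delta$. On the right of the interval, this shifts the graph of $S$. On the left, it adds
boost energy. Both effects are of order $\delta^2$, as is the second difference of $S$, and
the resulting function must still be convex.

\begin{proof}
By \eqref{eq:ward} with $X=1$, the distribution $E$ is real on $(a,\infty)$. It is a
continuous function, by \eqref{eq:xinorm}, because $z\Omega\in\dom P^2$ and
$\int_0^\infty p(1+p)^{-4}dp<\infty$. We may assume that $C^{-1}\le z\le C$ for some $C$.
Otherwise we replace $z$ with $(1-\frac1n)z+\frac1n$. The corresponding entropies converge
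boundedly to $S$, since relative entropy is convex and lower semicontinuous in the state.

The vector $z^{1/2}\Omega$ lies in $\dom P$, so $S$ is convex by Theorem~\ref{thm:CF}(c). A
convex function has a second order Taylor expansion at almost every point, and the second
derivative so defined is dominated by the distributional one. Hence it suffices to show, at
each such point, that
\begin{equation}\label{eq:pointwise}
 S''+2\kappa\,(S'+2\pi E)+\frac c6\,\kappa^2\ge0\qquad
 \text{for all numbers }\kappa\ne0 .
\end{equation}
After a translation, we can take the point to be $0$, with $a<0$.

For $\delta>0$, let $z_\delta=\beta_{-\log\delta}(z)$ and
$\varphi_\delta=\ip{\Omega}{z_\delta\,\cdot\,\Omega}$. The relative entropy of
$\varphi_\delta$ on $\M(x)$ is $S(\delta x)$, for $x\ge0$. Fix $\epsilon>0$, take $k$ and
$A_s$ from Proposition~\ref{prop:A}, and set
\[
 s=\kappa\delta,\qquad\tilde\varphi=\varphi_\delta(A_s^*\cdot A_s).
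\]
Let $F(x)$ be the relative entropy of $\tilde\varphi$ on $\M(x)$. We estimate $F$ on both
sides of the interval $(0,1)$ as $\delta\to0$.

\emph{Right side.} Let $x\ge1$, and let $X\in\M(x)$ be positive. By
Proposition~\ref{prop:A}(a) and its adjoint,
\[
 A_s^*XA_s=A_s^*A_s\,\alpha_{-s}(X)=\alpha_{-s}(X)\,A_s^*A_s\le\alpha_{-s}(X).
\]
Thus $\tilde\varphi\le\varphi_\delta\circ\alpha_{-s}$ on $\M(x)$. The latter state has
relative entropy $S(\delta x-\kappa\delta^2)$, and it lies between $C^{-1}\omega$ and
$C\omega$. Moreover, $1-\tilde\varphi(1)\le C\epsilon s^2$ by Proposition~\ref{prop:A}(d).
From \eqref{eq:deficit} we obtain, for fixed $x\ge1$,
\begin{equation}\label{eq:right}
 F(x)=S(0)+\delta x\,S'(0)+\delta^2\Big(\frac{x^2}2S''(0)-\kappa S'(0)\Big)
 +O(\epsilon\kappa^2\delta^2)+o(\delta^2).
\end{equation}
Here and below, the constant in the $O$-term depends only on $z$.

\emph{Left side.} We apply Proposition~\ref{prop:entropy} with $\N=\M(0)$ and $K=2\pi B$; its
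constant is the same for all $z_\delta$. Write $\xi=\xi(k)$ and $w_\delta=[z_\delta,B]$. By
\eqref{eq:mixing}, we have $z_\delta\to1$ and $w_\delta\to0$ weakly, and the norms of these
operators do not depend on $\delta$. Also, $w_\delta\in\M(0)'$ and $\omega(w_\delta)=0$.
Proposition~\ref{prop:A}(b) and (c) give
\begin{align*}
 \ip{A_s\Omega}{z_\delta BA_s\Omega}
 &=\ip{\Omega}{w_\delta A_s\Omega}+\ip{(A_s-1)\Omega}{z_\delta BA_s\Omega}\\
 &=s\,\ip{z_\delta\Omega}{iB\xi}+s^2\ip{\xi}{B\xi}+o(s^2).
\end{align*}
By \eqref{eq:Bxi}, $iB\xi=\xi(k_1)$, where $k_1=-vk'$ has integral $1$. With
\eqref{eq:xicov}, it follows that
\[
 \ip{z_\delta\Omega}{iB\xi}=\int k_1(v/\delta)E(v)\,dv=\delta E(0)+o(\delta).
\]
Inserting this in \eqref{eq:entropy} and using Proposition~\ref{prop:A}(d), we arrive at
\begin{equation}\label{eq:left}
 F(0)\le S(0)+\delta^2\Big(2\pi\kappa E(0)+\frac c{12}\kappa^2\Big)
 +O(\epsilon\kappa^2\delta^2)+o(\delta^2).
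\end{equation}

\emph{Convexity.} The functional $\tilde\varphi$ is induced by the vector
$A_sz_\delta^{1/2}\Omega\in\dom P$, and $F(0)$ is finite by \eqref{eq:left}. By
Theorem~\ref{thm:CF}(c), $F$ is convex on $[0,\infty)$. For every $\gamma>0$, we therefore
have
\[
 \gamma^{-1}\big(F(1+\gamma)-F(1)\big)-F(1)+F(0)\ge0 .
\]
We insert \eqref{eq:right} and \eqref{eq:left}. The terms of order $1$ and $\delta$ cancel.
Dividing by $\delta^2$, and letting first $\delta\to0$ and then $\epsilon\to0$, we find
\[
 \frac{1+\gamma}2\,S''(0)+\kappa\big(S'(0)+2\pi E(0)\big)+\frac c{12}\,\kappa^2\ge0 .
\]
As $\gamma\to0$, this becomes \eqref{eq:pointwise}.
\end{proof}

\section{States of finite energy}\label{sec:finite}

We now remove the regularity conditions on the state. Since we have not assumed any energy
bounds, we must first say what $E$ means for a general $\psi\in\Fin$. It turns out that
Proposition~\ref{prop:dense} itself supplies the bound that is needed.

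Let $\psi=Y\Omega$ be a unit vector with $Y\in\Lf(a)$. Then $S_\psi(a)\le2\log\|Y\|$. Also,
$\bar S_\psi(a)$ is finite, by Proposition~\ref{prop:entropy} with $\N=\M(a)'$, $z=1$ and
$A=Y/\|Y\|$. Hence the sum rule \eqref{eq:sumrule} holds for these vectors, and in particular
\begin{equation}\label{eq:slope}
 0\le-S_\psi'\le2\pi\langle P\rangle_\psi\quad\text{on }(a,\infty).
\end{equation}
For $\supp k\subset(a,\infty)$, consider the form
$\tform_k(Y_1\Omega,Y_2\Omega):=\ip{Y_1\Omega}{Y_2\,\xi(k)}$ on $\Lf(a)\Omega$. It is
hermitean by \eqref{eq:ward}.

\begin{proposition}\label{prop:form}
The form $\tform_k$ has a unique bounded extension to $\Fin$, which does not depend on $a$.
For $\psi\in\Fin$, the relation $\int kE_\psi=\tform_k(\psi,\psi)$ defines a distribution
$E_\psi$ on $\R$ with the following properties.
\begin{enumerate}
\item[(a)] $E_\psi(\,\cdot+r)\to0$ in the sense of distributions as $r\to+\infty$.
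\item[(b)] For $\psi\in\Dom\cap\Fin$, the restriction of $\ip{\psi}{T_{vv}\psi}$ to the light
ray $u=0$ is $-E_\psi'$.
\item[(c)] On $(a,\infty)$, $E_\psi$ depends only on the state that $\psi$ induces on
$\M(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a unit vector $\psi=Y\Omega$, Proposition~\ref{prop:dense} with $z=Y^*Y$ and
\eqref{eq:slope} give $\int_a^\infty(\SE')^2\le\frac{\pi c}3\langle P\rangle_\psi$. With
\eqref{eq:SEdef}, it follows that
\[
 |\tform_k(\psi,\psi)|\le\|k\|_1\langle P\rangle_\psi
 +\|k\|_2\sqrt{c\,\langle P\rangle_\psi/12\pi}\,.
\]
The spaces $\Lf(a)\Omega$ are nested and dense in $\Fin$. This gives the extension, with a
bound that is invariant under translations of $k$. By continuity,
$\tform_k(Y_1\Omega,\eta)=\ip{Y_1\xi(k)}{\eta}$ for all $\eta\in\Fin$. Using \eqref{eq:ward}
with $X=1$, and continuity once more, we get
\begin{equation}\label{eq:formlocal}
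 \tform_k(\eta,Y\Omega)=\ip{\eta}{Y\xi(k)}\qquad
 \text{for }\eta\in\Fin\text{ and }Y\in\M(a)'\text{ with }Y\Omega\in\Fin.
\end{equation}

(a) This holds on $\Lf(a)\Omega$, because $U(r)\xi(k)\to0$ weakly. It extends to $\Fin$ by
the uniform bound.

(b) Let $F(u,v)=g(u)f(v)$, and let $Y$ be smooth and localized in a left wedge far to the
left of $\supp F$. By \eqref{eq:formlocal}, \eqref{eq:xiT} and (T3),
\[
 \int g(u)\,\tform_{f'}\big(\bar U(-u)\psi,\bar U(-u)Y\Omega\big)du
 =\ip{\psi}{Y\,T_{vv}(F)\Omega}=\ip{T_{vv}(F)\psi}{Y\Omega}.
\]
Such vectors $Y\Omega$ are dense in $\Fin$, so we may replace $Y\Omega$ with $\psi$ in the
outer terms. The factor multiplying $g(u)$ is continuous in $u$, and its value at $u=0$ is
$\int f'E_\psi$.

(c) If $\psi,\hat\psi\in\Fin$ induce the same state on $\M(a)$, then there is a partial
isometry $w\in\M(a)'$ with $w\psi=\hat\psi$ and $w^*\hat\psi=\psi$. We mollify it in the
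manner of Friedrichs. Let $g\ge0$ be a test function on $(-1,0)$ with integral $1$, and put
$w_\epsilon=\int g(r)\alpha_{\epsilon r}(w)\,dr\in\M(a)'$. These operators are bounded,
uniformly in $\epsilon$, for the norms $\|\cdot\|$ and $\|(1+\epsilon P)\cdot\|$. By
interpolation, the same holds for $\|(1+\epsilon P)^{1/2}\cdot\|$. From \eqref{eq:formlocal}
and density, we get
\begin{equation}\label{eq:movew}
 \tform_k(\hat\psi,w_\epsilon\psi)=\tform_k(w_\epsilon^*\hat\psi,\psi).
\end{equation}
Let $\psi=\psi_1+\psi_2$ be the decomposition into the spectral subspaces $P\le1/\epsilon$
and $P>1/\epsilon$. By the interpolated bound, $w_\epsilon\psi_2$ stays bounded in $\Fin$ as
$\epsilon\to0$. Further, $w_\epsilon\psi_1=\int g(r)U(\epsilon r)\hat\psi\,dr+\zeta$, where
\[
 \zeta=\int g(r)\,U(\epsilon r)\,w\,\big(U(-\epsilon r)\psi_1-\psi\big)\,dr .
\]
Both $\|\psi_2\|$ and $\epsilon\|P\psi_1\|$ are $O(\epsilon^{1/2})$. Therefore
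$\|\zeta\|=O(\epsilon^{1/2})$, and integration by parts gives
$\|P\zeta\|=O(\epsilon^{-1/2})$. Hence $w_\epsilon\psi$ is bounded in $\Fin$, and it
converges weakly in $\Fin$ to $\hat\psi$. In the same way, $w_\epsilon^*\hat\psi\to\psi$. Now
\eqref{eq:movew} yields $\tform_k(\hat\psi,\hat\psi)=\tform_k(\psi,\psi)$.
\end{proof}

In view of (a) and (b), we write $\langle T_{vv}\rangle_\psi:=-E_\psi'$ for all
$\psi\in\Fin$, and we define $\SE'$ by \eqref{eq:SEdef}. It remains to control the relative
entropy under approximation. For this we use that the loss of relative entropy under
restriction is lower semicontinuous, a property known for density matrices from
\cite{Shirokov}.

\begin{lemma}\label{lem:cont}
Let $\psi_n\in\Lf(a)\Omega$ be unit vectors converging to $\psi$ in $\Fin$, and let
$S_\psi(a)<\infty$. Then \eqref{eq:slope} holds for $\psi$. If also $\bar S_\psi(a)<\infty$,
then $S_{\psi_n}'\to S_\psi'$ on $(a,\infty)$ in the sense of distributions.
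\end{lemma}

\begin{proof}
We first note that $I_{\varphi,\lambda}(\Omega)$ is norm continuous in $\varphi$. Indeed,
$\Delta_\varphi^{1/2}X\Omega=JX^*\Phi$, where the representative $\Phi$ of $\varphi$ in the
natural cone depends continuously on $\varphi$. Convergence on a common core implies strong
resolvent convergence \cite[Thm.~VIII.25]{RS}.

Let $a\le x<y$. By \eqref{eq:sform}, $S_\psi(x)-S_\psi(y)$ is the integral over $\lambda$ of
the difference between $I_{\varphi,\lambda}(\Omega)$ for $\M(y)$ and for $\M(x)$. This
difference is nonnegative by \eqref{eq:variational}. Fatou's lemma gives
\[
 S_\psi(x)-S_\psi(y)\le\liminf_n\big(S_{\psi_n}(x)-S_{\psi_n}(y)\big),
\]
which proves \eqref{eq:slope}. If $\bar S_\psi(a)<\infty$, then the same argument applies to
$\bar S_\psi(y)-\bar S_\psi(x)$. By \eqref{eq:sumrule}, the sum of the two differences for
$\psi_n$ converges to that for $\psi$. Hence each of them converges separately. Since the
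$S_{\psi_n}$ are uniformly Lipschitz, the claim follows.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Consider a theory as in Sec.~\ref{sec:setting}, with a stress-energy tensor satisfying
\textup{(T1)--(T5)}. Let $\psi$ be a unit vector with $\langle P\rangle_\psi<\infty$ and
$S_\psi(a)<\infty$. Then $\SE'$ is locally square integrable on $(a,\infty)$, and
\begin{equation}\label{eq:main}
 2\pi\langle T_{vv}\rangle_\psi\ \ge\ \SE''+\frac6c\,(\SE')^2
\end{equation}
holds there in the sense of distributions.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:CF}(a) and Proposition~\ref{prop:form}(c), we may assume that
$\bar S_\psi(a)<\infty$. Choose unit vectors $\psi_n=Y_n\Omega$, $Y_n\in\Lf(a)$, converging
to $\psi$ in $\Fin$. Each of them satisfies \eqref{eq:linear} by
Proposition~\ref{prop:dense}. We have $E_{\psi_n}\to E_\psi$ by Proposition~\ref{prop:form},
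and $S'_{\psi_n}\to S'_\psi$ by Lemma~\ref{lem:cont}. Therefore $\psi$ satisfies
\eqref{eq:linear}, which is equivalent to the assertion.
\end{proof}

\section{Entropy flux and optimality of the constant}\label{sec:sharp}

Pendry \cite{Pendry} found that in a single channel of free particles, the squared entropy
flux is at most $\pi/3$ times the energy flux. Integrating \eqref{eq:main} gives a bound of
this type for entanglement entropy in the presence of interaction, with $c$ counting the
channels. The same bound shows that the ultraviolet central charge is the correct constant.
In particular, it cannot be replaced with the infrared one, $\varrho(\{0\})$, unless the two
agree.

\begin{theorem}\label{thm:sharp}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:flux}
 \int_a^\infty\SE'(v)^2\,dv\le\frac{\pi c}3\,\langle P\rangle_\psi .
\end{equation}
In each theory satisfying our assumptions, both \eqref{eq:main} and \eqref{eq:flux} fail for
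some $\psi$ if $c$ is replaced with a smaller positive number.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cont}, the measure $S_\psi''$ has mass at most $2\pi\langle P\rangle_\psi$
on $(a,\infty)$. So \eqref{eq:main} implies \eqref{eq:flux}, and likewise for any other value
of the constant.

Suppose now that \eqref{eq:flux} holds with $\tilde c$ in place of $c$. Fix a test function
$k\ne0$ on $(a,\infty)$. Let $\eta\in\Lf(a)\Omega$, and let $\psi$ be the normalization of
$\Omega+\epsilon\eta$. Then
\[
 \langle P\rangle_\psi=\epsilon^2\|P^{1/2}\eta\|^2+O(\epsilon^3),\qquad
 \int kE_\psi=2\epsilon\re\ip{\eta}{\xi(k)}+O(\epsilon^2),
\]
and $S_\psi'=O(\epsilon^2)$ by \eqref{eq:slope}. We apply the Cauchy--Schwarz inequality to
$\int k\,\SE'$ and let $\epsilon\to0$. This gives
\[
 16\pi^2\big(\re\ip{\eta}{\xi(k)}\big)^2\le\frac{\pi\tilde c}3\,\|k\|_2^2\,\|P^{1/2}\eta\|^2 .
\]
By density, the inequality holds for all $\eta\in\Fin$, so that
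$\|P^{-1/2}\xi(k)\|^2\le\tilde c\,\|k\|_2^2/48\pi$. But by \eqref{eq:xinorm}, the left-hand
side equals $c\,\|k\|_2^2/48\pi$. Hence $\tilde c\ge c$.
\end{proof}

For example, the entanglement entropy can change by at most
$\sqrt{\pi c\,\ell\,\langle P\rangle_\psi/3}$ along a null segment of affine length $\ell$.

\section{Conclusions and outlook}\label{sec:conclusions}

We have shown that the strong QNEC for wedges is a general property of two-dimensional
quantum field theories with a finite ultraviolet central charge. Masses and couplings do not
appear in the inequality, and its optimal constant can be read off from the two-point
function of the stress-energy tensor. The proof makes no use of a scaling limit, nor of the
rate at which $\varrho([0,\mu])$ approaches $c$. It therefore allows for a logarithmic
approach, as expected in asymptotically free models.

Our result is axiomatic. The assumptions hold for the massive free scalar field, and one
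expects them in models such as $P(\phi)_2$ or sine-Gordon, but we have not verified them in
an interacting example. We also note that the stress-energy tensor is not unique. Adding an
improvement term changes $\langle T_{vv}\rangle$, $\SE'$ and $c$, and
Theorem~\ref{thm:main} applies to every choice that satisfies (T1)--(T5).

It would be interesting to treat bounded regions, whose modular groups are not geometric in
a massive theory, as well as curved backgrounds, which are needed for the applications to
dilaton gravity. In higher dimensions, the spectral measure of $T_{vv}$ has infinite mass,
and the vectors $\xi(k)$ do not exist. Any analogue of the quadratic term would presumably
require smearing in the second null direction.

\end{document}
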